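# Sharp and computable confidence balls for the online geometric median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Cénac and Godichon-Baggioni showed that the averaged stochastic gradient estimator of the geometric median in a Hilbert space has error $O(\log(1/\delta)/\sqrt n)$ with probability $1-\delta$, once $n$ exceeds an unspecified rank that is polynomial in $1/\delta$. For the same algorithm, with steps $cn^{-\alpha}$, we prove a dimension-free bound for all $n$ and $\delta$ whose leading terms are those of the Gaussian limit. It is sub-Gaussian once $n\gtrsim\log^{3-2\alpha}(1/\delta)$, and this order is optimal. We replace the original inverse-moment assumptions by a small-ball condition at the median, which is also optimal. Finally, we give a confidence ball that is computed online, involves no unknown constant, is valid for every distribution and every $n\ge4$, and is asymptotically smaller than the original one.

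## 1. Setting and known results

Let $X,X_1,X_2,\dots$ be i.i.d. in a real separable Hilbert space $H$ with norm $|\cdot|$. A *median* is a minimiser $m$ of $G(z)=\mathbb E(|X-z|-|X|)$. Put $u(b)=b/|b|$, $u(0)=0$ and $P_b=I-u(b)\otimes u(b)$.

Fix $c>0$ and $\alpha\in(1/2,1)$, and let $Z_1$ be a bounded function of $X_1$. The algorithm of Cardot, Cénac and Zitt [1] is
$$Z_{k+1}=Z_k+\gamma_k\,u(X_{k+1}-Z_k),\qquad \gamma_k=ck^{-\alpha},\qquad \bar Z_n=\frac1n\sum_{k=1}^nZ_k .$$
Write $\rho=|X-m|$, $Y=u(X-m)$ and $Y_k=u(X_k-m)$. When they exist, let
$$\Gamma=\mathbb E[\rho^{-1}P_{X-m}],\qquad \lambda=\lambda_{\min}(\Gamma),\qquad \Sigma=\mathbb E[Y\otimes Y],\qquad V=\Gamma^{-1}\Sigma\Gamma^{-1}.$$

**Results for this algorithm.** The papers [1, 2, 3] assume that $X$ is not concentrated on a line and that
$$\sup_{z\in H}\mathbb E|X-z|^{-2}<\infty. \tag{1}$$
This excludes every law with an atom and, by Fubini's theorem, every law on $\mathbb R^2$. Under these assumptions, $\sqrt n(\bar Z_n-m)\Rightarrow N(0,V)$ [1]. The main theorem of [2] is
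$$\mathbb P\Big(|\Gamma(\bar Z_n-m)|\le4\Big(\frac2{3n}+\frac1{\sqrt n}\Big)\log\frac4\delta\Big)\ge1-\delta\qquad\text{for }n\ge n_\delta . \tag{2}$$
The rank $n_\delta$ involves unknown constants. For the best $\alpha$ it has order $(\delta\log(4/\delta))^{-6}$.

Godichon-Baggioni [3] then proved $\mathbb E|\bar Z_n-m|^{2p}\le A_pn^{-p}$ for every integer $p$, and the corresponding rates for $Z_n$. The constants are unspecified, so these bounds give polynomial tails. Gadat and Panloup [4] obtained mean-square bounds with the sharp leading term, and apply them to the median of a bounded $X$.

**Related results.**

- Chen, Keilbar and Wu [5] prove exponential tail bounds for recursive one-dimensional quantiles with a smooth density.
- Khodadadian and Zubeldia [6] obtain a sub-Gaussian leading term, up to constant factors, for general averaged stochastic approximation in $\mathbb R^d$. They require samplewise smoothness and sub-Gaussian Jacobians, which fail here when $m$ lies in the support of $X$. Their remainder includes at best $n^{-\alpha}\log(1/\delta)$. This corresponds to a rank $\log^{1/(2\alpha-1)}(1/\delta)$, and $1/(2\alpha-1)>3-2\alpha$.
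- Observable time-uniform envelopes are built in [7, 8], including envelopes for averaged iterates in [8]. They rely on structural assumptions supplied by the user, such as strong convexity.
- The online confidence intervals for the median in [9] are asymptotic and store $d\times d$ matrices.
- Minsker and Strawn [10] prove deviation bounds for the offline sample median.

## 2. New results

We use two conditions.

**(A)** $X$ is not concentrated on a line, and $K:=\mathbb E\rho^{-1}<\infty$.

**(S)** $\mathbb P(\rho\le r)=o(r^{1/\alpha})$ as $r\to0$.

Condition (S) implies $K<\infty$. It follows from (1). It also holds for every bounded density on $\mathbb R^2$, and for every finitely supported law with no atom at $m$.

Under (A), define
$$\mu=\lambda_{\min}\big(\mathbb E[(\rho+2)^{-1}P_{X-m}]\big),\qquad \omega(r)=\mathbb E\min\Big(\frac r\rho,\frac{r^2}{\rho^2}\Big).$$
For an integrable weight $w>0$, the operator $B_w=\mathbb E[wY\otimes Y]$ is positive, trace class and of rank at least two. Hence $\mathbb E[wP_{X-m}]=(\operatorname{tr}B_w)I-B_w$ has least eigenvalue $\operatorname{tr}B_w-\|B_w\|>0$. In particular $0<\mu\le\min(\lambda,1/2)$.

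The letter $C$ denotes constants that depend only on $\alpha$, $c$ and upper bounds for $K$, $1/\mu$ and $D:=\operatorname{ess\,sup}|Z_1-m|$. They do not depend on the dimension. Set
$$R_n(x)=\omega(n^{-\alpha/2})+\omega\big(\sqrt{x/n}\big)+\frac{\sqrt x}{n^{1-\alpha/2}}+\frac{x^{2-\alpha}}n .$$
Under (1) we have $\omega(r)\le r^2\,\mathbb E\rho^{-2}$, so $R_n(x)=O(n^{-\alpha}+\sqrt x\,n^{\alpha/2-1}+x^{2-\alpha}/n)$.

### Upper bounds

**Theorem 1.** Assume (A). For all $n\ge1$ and $x\ge1$, with probability at least $1-e^{-x}$,
$$\Big|\Gamma(\bar Z_n-m)-\frac1n\sum_{k=1}^nY_{k+1}\Big|\le CR_n(x). \tag{3}$$
For each bounded operator $J$ on $H$, with probability at least $1-2e^{-x}$,
$$|J(\bar Z_n-m)|\le\sqrt{\frac{\operatorname{tr}(JVJ^*)}n}+\sqrt{\frac{2\|JVJ^*\|\,x}n}+C\|J\|R_n(x). \tag{4}$$

**Corollary 2.** Assume (A) and (S).

(a) For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\delta\in(0,1/2)$ and all $n\ge C_\varepsilon\log^{3-2\alpha}(2/\delta)$,
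$$\mathbb P\Big(|\bar Z_n-m|\le\sqrt{\frac{\operatorname{tr}V}n}+\big(\sqrt{2\|V\|}+\varepsilon\big)\sqrt{\frac{\log(2/\delta)}n}\Big)\ge1-\delta .$$

(b) Inequality (2) holds for all $\delta\in(0,1)$ and all $n\ge n_0$, where **$n_0$ does not depend on $\delta$**.

(c) $\sqrt n(\bar Z_n-m)\Rightarrow N(0,V)$.

In (a), $\sqrt{\operatorname{tr}V}$ is the $L^2$ norm of the limit law. The coefficient $\sqrt{2\|V\|}$ cannot be lowered, as one sees by projecting that law on a top eigenvector of $V$.

### Optimality

**Theorem 3.**

(a) Let $H=\mathbb R^3$ and $Z_1=0$, and let $X\sim\frac12N(0,I)+\frac12N(0,s^2I)$ under $\mathbb P_s$. There are $a_0,x_0>0$, depending only on $\alpha$ and $c$, such that
$$\sup_{s\ge1}\mathbb P_s\big(|\bar Z_n-m|\ge a_0x^{2-\alpha}/n\big)>e^{-x}\qquad\text{whenever }x_0\le x\le n .$$
For the standard Cauchy law on $\mathbb R^3$ alone, the same holds with $(x/\log x)^{2-\alpha}$ in place of $x^{2-\alpha}$.

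(b) For each $q\in(1,1/\alpha]$ there is a law on $\mathbb R^2$ satisfying (A) and $\mathbb P(\rho\le r)=O(r^q)$ for which
$$\liminf_n n^{\alpha q/2}\,|\mathbb E\bar Z_n-m|>0 .$$
If $q=1/\alpha$, then $\sqrt n(\bar Z_n-m)$ has no centred limit law. If $q<1/\alpha$, it is not tight.

The laws $\mathbb P_s$ have uniformly bounded densities and a common Gaussian component. So they satisfy (1) uniformly, and $K$, $1/\mu$, $\operatorname{tr}V$ and $C_\varepsilon$ are bounded uniformly in $s$. Yet, with $x=\log(1/\delta)$, a ball of radius $A\sqrt{x/n}$ undercovers for some $s$ whenever $x_0\le x\le n<(a_0/A)^2x^{3-2\alpha}$. Thus the rank in Corollary 2(a) has the optimal order for this algorithm, even under the assumptions of [2].

Part (b) shows that the exponent in (S) is optimal, and that $o$ cannot be replaced by $O$ in Corollary 2(c).

### A ball with no unknown constants

Fix $\delta\in(0,1)$ and $n\ge4$. Let $N=2^j$ satisfy $2N\le n<4N$, and put
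$$L=\log(7/\delta),\qquad h=\sqrt{2L/N},\qquad\sigma=ch^\alpha,\qquad y=\bar Z_N .$$
For $N<i\le2N$ let $e_i=u(y-X_i)$ and $a_i=\sigma/(\sigma+|y-X_i|)$. With sums over this block, define
$$\hat p_1=\frac1N\sum a_i,\qquad\hat p_2=\frac1N\sum a_i^2,\qquad\hat p_3=\frac2N\sum_{i\text{ odd}}a_ia_{i+1}\langle e_i,e_{i+1}\rangle^2,$$
$$\hat\lambda=\frac{\hat p_1-\sqrt{\hat p_3}-2h}\sigma,\qquad\hat\phi=\Big|\frac1N\sum e_i\Big|+h+h^2 .$$
Let $S_n=\sum_{k<n}u(Z_k-X_{k+1})$ and $Q_n=\frac1n\sum_{k\le n}|Z_k-y|^2$. If $2\hat\phi<\sigma\hat\lambda$, set
$$\hat r_n=\frac1{\hat\lambda}\left[\sqrt{\frac{2L}n}+\frac{|S_n|+2L}n+\big(\sqrt{\hat p_2}+h\big)^2\Big(11+\frac{5Q_n}{\sigma^2}\Big)\right]. \tag{5}$$
Otherwise set $\hat r_n=\infty$.

Since $Q_n=\frac1n\sum|Z_k|^2-2\langle\bar Z_n,y\rangle+|y|^2$, all these quantities come from running sums. The procedure stores $O(1)$ vectors, uses $O(1)$ vector operations per observation, and needs no horizon.

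**Theorem 4.**

(a) For **every** law of $X$, every $n\ge4$ and every $\delta\in(0,1)$, with probability at least $1-\delta$ all medians satisfy $|\bar Z_n-m|\le\hat r_n$.

(b) If one takes $L=\log(7j(j+1)/\delta)$ and replaces $\sqrt{2L/n}$ by $2\sqrt{L/n}$ in (5), the guarantee holds simultaneously for all $n\ge4$.

(c) Assume (A) and (S), and let $\delta=\delta_n$ satisfy $\log(1/\delta_n)=o(n)$. Then the radius in (a) satisfies
$$\hat r_n=\frac{1+o_{\mathbb P}(1)}{\lambda_*}\sqrt{\frac{2\log(7/\delta)}n}$$
for a constant $\lambda_*$ with $(2-\sqrt2)\lambda\le\lambda_*\le\lambda$.

For example, at $\delta=0.05$ the radius is asymptotically at most $5.4/(\lambda\sqrt n)$. The radius given by (2) is about $17.5/(\lambda\sqrt n)$, and using it requires knowing $\lambda$ and $n_\delta$.

## 3. Tools

We use three published inequalities.

**Pinelis** [11, Theorem 3.4, in Bernstein form]. Let $(M_k)$ be an $H$-valued martingale with $M_0=0$ and increments of norm at most $b$. Let $\langle M\rangle_n$ be the sum of the conditional second moments of its first $n$ increments. Then
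$$\mathbb P\Big(\max_{k\le n}|M_k|>\sqrt{2vx}+\tfrac23bx,\ \langle M\rangle_n\le v\Big)\le2e^{-x}.$$
This follows from the case where $\langle M\rangle_n\le v$ almost surely, by stopping before the predictable process $\langle M\rangle$ exceeds $v$.

**Bousquet** [12]. Let $S$ be a sum of $n$ i.i.d. centred vectors of norm at most $b$ and covariance $\Omega$. With probability at least $1-e^{-x}$,
$$|S|\le\mathbb E|S|+\sqrt{2x(n\|\Omega\|+2b\,\mathbb E|S|)}+bx/3 .$$

**Hoeffding** [13]. Let $\hat p$ be the average of $l$ i.i.d. $[0,1]$-valued variables with mean $p$. Each of the four events $\pm(\hat p-p)\ge t$ and $\pm(\sqrt{\hat p}-\sqrt p)\ge t$ has probability at most $e^{-lt^2}$. The square-root form follows from the relative-entropy form, because $\mathrm{kl}(a,p)\ge(\sqrt a-\sqrt p)^2$.

The next lemma contains all the geometry we need. Inequality (6) is related to the quadratic growth bounds in [1, 10].

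**Lemma 5.** Let $b,v\in H$, $\beta=|b|$ and $r=|v|$. Let $\nu=u(b+v)$ if $b+v\ne0$, and let $\nu$ be any vector of norm at most 1 otherwise.

If $v\neq0$, then
$$\langle\nu-u(b),v\rangle\ge\frac{|P_bv|^2}{\beta+2r}. \tag{6}$$
If $b\ne0$ and $t=r/\beta$, then
$$|\nu-u(b)|\le2\min(1,t),\qquad\Big|\nu-u(b)-\frac{P_bv}\beta\Big|\le\min\big(2t,\tfrac52t^2\big). \tag{7}$$
For every $\sigma>0$,
$$\Big|\nu-u(b)-\frac{P_bv}{\beta+\sigma}\Big|\le\frac52\Big(\frac{r+\sigma}{\beta+\sigma}\Big)^2. \tag{8}$$

*Proof.* Put $a=b+v$, so that $a=|a|\nu$.

If $b=0$, then (6) reads $r\ge r/2$. If $a=0$, its right side vanishes and its left side is $\langle\nu,v\rangle+r\ge0$. Otherwise let $\vartheta$ be the angle between $a$ and $b$. Then
$$\langle\nu-u(b),v\rangle=(|a|+\beta)(1-\cos\vartheta)\ge\frac{|a|+\beta}2\sin^2\vartheta=\frac{|a|+\beta}{2|a|^2}|P_bv|^2 .$$
Since $|a|\le\beta+r$, the coefficient is at least $(2\beta+r)/(2(\beta+r)^2)\ge1/(\beta+2r)$. This proves (6).

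For (7), scale so that $\beta=1$. Then $\nu-b=(1-|a|)\nu+v$ has norm at most $2t$, and it is trivially at most 2. Moreover
$$\nu-b-P_bv=(1-|a|)\nu+\langle b,v\rangle b=(1-|a|)(\nu-b)-(|a|-1-\langle b,v\rangle)b .$$
The middle expression has norm at most $2t$. The last has norm at most $2t^2+t^2/2$, because $\langle a,b\rangle\le|a|\le(1+|a|^2)/2$.

For (8) with $b=0$, the left side is at most $1+r/\sigma$, which suffices. For $b\ne0$, the vector in (8) is the convex combination of the two vectors in (7) with weights $\sigma/(\beta+\sigma)$ and $\beta/(\beta+\sigma)$. Its norm times $(\beta+\sigma)^2$ is therefore at most
$$(\sigma^2+\sigma\beta)\,2\min(1,t)+(\sigma\beta+\beta^2)\min(2t,\tfrac52t^2)\le2\sigma^2+4\sigma r+\tfrac52r^2\le\tfrac52(r+\sigma)^2.\qquad\square$$

Let $\Phi(z)=\mathbb E\,u(z-X)$. At a median, the directional derivatives $\langle\Phi(m),v\rangle+\mathbb P(X=m)|v|$ of $G$ are nonnegative. Hence
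$$|\Phi(m)|\le\mathbb P(X=m). \tag{9}$$
Under (A) this gives $\Phi(m)=0$. Put $\Delta(v)=\Phi(m+v)-\Gamma v$. Lemma 5 with $b=m-X$ yields
$$\langle\Phi(m+v),v\rangle\ge\frac{\mu|v|^2}{\sqrt{1+|v|^2}},\qquad|\Phi(m+v)|\le2K|v|,\qquad|\Delta(v)|\le3\omega(|v|). \tag{10}$$
The first inequality uses $\rho+2|v|\le(\rho+2)\sqrt{1+|v|^2}$.

We also need three properties of $\omega$.

- The function $\psi(t)=\omega(\sqrt t)$ is concave and nondecreasing, with $\psi(0)=0$. So it is subadditive, and $\psi(at)\le a\psi(t)$ for $a\ge1$.
- We have $\mathbb E\min(1,r^2/\rho^2)\le\omega(r)\le Kr$. By dominated convergence, $\omega(r)=o(r)$ as $r\to0$.
- With $F(t)=\mathbb P(\rho\le t)$, Fubini's theorem gives $\omega(r)=r\int_0^rF(t)t^{-2}dt+2r^2\int_r^\infty F(t)t^{-3}dt$. So for $1<q<2$, $F(r)=o(r^q)$ implies $\omega(r)=o(r^q)$, and likewise with $O$.

## 4. Exponential control of the iterates

Assume (A). Write $\mathbb E_k$ for expectation given $X_1,\dots,X_k$, and set
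$$T_k=Z_k-m,\qquad r_k=|T_k|,\qquad U_{k+1}=u(Z_k-X_{k+1}),\qquad\tau_k=\sum_{i<k}\gamma_i .$$
Let $W(v)=\sqrt{1+|v|^2}-1$ and $g(w)=1-(1+w)^{-2}$. Put
$$W_k=W(T_k),\qquad g_k=g(W_k)=|\nabla W(T_k)|^2=\frac{r_k^2}{1+r_k^2}.$$
We have $r_k^2=W_k^2+2W_k$, and almost surely
$$W_k\le r_k\le D+\tau_k\le Ck^{1-\alpha}. \tag{11}$$

The Hessian of $W$ is at most $I$. Hence, with $\eta_{k+1}=\langle\nabla W(T_k),U_{k+1}\rangle$,
$$W_{k+1}\le W_k-\gamma_k\eta_{k+1}+\gamma_k^2/2. \tag{12}$$
Here $|\eta_{k+1}|\le\sqrt{g_k}$, and $\mathbb E_k\eta_{k+1}\ge\mu g_k$ by (10). Hoeffding's lemma gives
$$\mathbb E_ke^{-s\eta_{k+1}}\le e^{-s\mu g_k+s^2g_k/2}\le e^{-s\mu g_k/2}\qquad(0\le s\le\mu). \tag{13}$$

Exponential Lyapunov functions are a standard tool; see for example [4, 5]. In the next proof, Jensen's inequality turns (12) into a deterministic recursion.

**Lemma 6.** For all $n\ge1$, $\mathbb E\exp(n^\alpha W_n/C)\le2$.

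*Proof.* By (11) we may assume $n\ge C$. Fix $\kappa\in(0,1/2)$ with $\kappa^{1-\alpha}<\frac\mu8(2^{\alpha-1}-\kappa^{1-\alpha})$. Put $j=\lceil\kappa n\rceil$, $j'=\lceil n/2\rceil$ and $\theta=\mu/\gamma_j$. Since $\tau_k\sim ck^{1-\alpha}/(1-\alpha)$, for $n\ge C$ we have
$$\theta\ge6,\qquad D+\tau_j<\frac\mu8(\tau_{j'}-\tau_j). \tag{14}$$

For $k\ge j$ let $f_k(w)=w-\mu\gamma_kg(w)/2$. By (12), and (13) with $s=\theta\gamma_k$,
$$\mathbb Ee^{\theta W_{k+1}}\le e^{\theta\gamma_k^2/2}\,\mathbb Ee^{\theta f_k(W_k)} .$$
The function $\varphi(t)=\exp(\theta f_k(\theta^{-1}\log t))$ is concave on $[1,\infty)$. Indeed, $0<g'\le2$, $-g''\le3g'$ and $f_k'\ge1-\mu\gamma_k\ge1/2$, so
$$\frac{t^2\varphi''}\varphi=\frac{f_k''}\theta-f_k'(1-f_k')\le\frac{\mu\gamma_k}2\,g'\,\Big(\frac3\theta-\frac12\Big)\le0 .$$
Let $\Lambda_k=\theta^{-1}\log\mathbb Ee^{\theta W_k}\ge0$. Jensen's inequality gives $\Lambda_{k+1}\le f_k(\Lambda_k)+\gamma_k^2/2$. Since $g(w)\ge\frac12\min(w,1)$ and $\gamma_k\le\mu/\theta$,
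$$\Lambda_{k+1}\le\Lambda_k-\frac{\mu\gamma_k}4\Big(\min(\Lambda_k,1)-\frac2\theta\Big).$$

While $\Lambda_k>1$, it decreases by at least $\mu\gamma_k/8$ per step. Since $\Lambda_j\le D+\tau_j$, (14) forces $\Lambda_k\le1$ for some $k\in[j,j']$. From then on,
$$\Lambda_{k+1}-2/\theta\le(1-\mu\gamma_k/4)(\Lambda_k-2/\theta),$$
and in particular the sequence stays at most 1. Thus
$$\theta\Lambda_n\le2+\theta e^{-\mu(\tau_n-\tau_{j'})/4}\le3\qquad\text{for }n\ge C.$$
As $\theta\ge n^\alpha/C$, one more use of Jensen's inequality completes the proof. $\square$

Lemma 6 implies $\mathbb Er_n^2\le Cn^{-\alpha}$ and $\mathbb Er_n^4\le Cn^{-2\alpha}$. It also gives, for all $n\ge1$ and $x\ge1$,
$$\mathbb P\big(r_n>C(\sqrt{xn^{-\alpha}}+xn^{-\alpha})\big)\le e^{-x}. \tag{15}$$
This sharpens the last-iterate bound of [2, Theorem 4.1] and removes its rank.

Summing (15) over time would not give the right dependence on $x$. We bound the time spent away from $m$ directly. Put $d_1=1/\gamma_1$ and $d_k=1/\gamma_k-1/\gamma_{k-1}$ for $k\ge2$, so that $0<d_k\le k^{\alpha-1}/c$.

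**Lemma 7.** For $x\ge1$, with probability at least $1-5e^{-x}$,
$$\sum_{k\le n}g_k\le C(n^{1-\alpha}+x)\ \text{ for all }n,\qquad\text{and}\qquad\sum_{k\ge1}r_k\mathbf 1_{r_k>1}\le Cx^{2-\alpha}.$$

*Proof.* By Lemma 6 and a union bound, with probability at least $1-4e^{-x}$,
$$W_k\le Ck^{-\alpha}(x+\log k)\quad\text{for all }k. \tag{16}$$
By (13), $\exp\sum_{k\le n}(\mu^2g_k/2-\mu\eta_{k+1})$ is a supermartingale. By Ville's maximal inequality, with probability at least $1-e^{-x}$,
$$\frac\mu2\sum_{k\le n}g_k\le\sum_{k\le n}\eta_{k+1}+\frac x\mu\quad\text{for all }n.$$
We work on the intersection of these two events. Dividing (12) by $\gamma_k$ and summing by parts, we obtain
$$\frac\mu2\sum_{k\le n}g_k\le\sum_{k\le n}d_kW_k+Cn^{1-\alpha}+\frac x\mu .$$

Now $W_k\le(1+W_k)g_k$. By (16), there is a constant $C_0$ such that
$$d_k(1+W_k)\le C\Big(k^{\alpha-1}+\frac{x+\log k}k\Big)\le\frac\mu4\qquad\text{for }k>C_0x .$$
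For $k\le C_0x$, (11) gives $d_kW_k\le C$. Hence $\sum_{k\le n}d_kW_k\le Cx+\frac\mu4\sum_{k\le n}g_k$, which proves the first claim.

If $r_k>1$, then $g_k>1/2$ and $W_k>\sqrt2-1$, so (16) forces $k\le Cx^{1/\alpha}$. By the first claim, the number of such $k$ is at most $C(x^{(1-\alpha)/\alpha}+x)$. This is at most $Cx$ because $\alpha>1/2$.

Moreover $\sup_kr_k\le Cx^{1-\alpha}$. For $k\le x$ this follows from (11), and for $k>x$ it follows from $r_k\le1+W_k$ and (16). Multiplying this bound by the number of indices proves the second claim. $\square$

## 5. Proofs of the upper bounds

**Proof of Theorem 1.** We use the classical summation by parts for averaged algorithms [14, 1, 2]. Since $U_{k+1}=(T_k-T_{k+1})/\gamma_k$,
$$A_n:=\sum_{k\le n}U_{k+1}=\sum_{k\le n}d_kT_k-\frac{T_{n+1}}{\gamma_n}.$$
In particular $\mathbb E|A_n|\le Cn^{\alpha/2}$.

Put $\zeta_{k+1}=U_{k+1}+Y_{k+1}-\Phi(Z_k)$. These are martingale differences of norm at most 3. By (7),
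$$\mathbb E_k|\zeta_{k+1}|^2\le\mathbb E_k|U_{k+1}+Y_{k+1}|^2\le4\omega(r_k).$$
Substituting $\Phi(Z_k)=\Gamma T_k+\Delta(T_k)$ gives
$$n\Gamma(\bar Z_n-m)-\sum_{k\le n}Y_{k+1}=A_n-\sum_{k\le n}\Delta(T_k)-\sum_{k\le n}\zeta_{k+1}. \tag{17}$$
We bound the three terms on the right, on the event of Lemma 7.

*The nonlinear term.* If $r_k\le1$, then $r_k^2\le2g_k$. Therefore $\omega(r_k)\le2\psi(g_k)+Kr_k\mathbf 1_{r_k>1}$ for every $k$. By the concavity of $\psi$,
$$\sum_{k\le n}\omega(r_k)\le Cn\,\psi(n^{-\alpha}+x/n)+Cx^{2-\alpha}\le CnR_n(x). \tag{18}$$
By (10), $\sum_{k\le n}|\Delta(T_k)|\le CnR_n(x)$.

*The martingale term.* By (18) and Pinelis's inequality, outside a further event of probability $2e^{-x}$,
$$\Big|\sum_{k\le n}\zeta_{k+1}\Big|\le C\sqrt{nR_n(x)\,x}+2x\le CnR_n(x).$$
The last step uses $x\le nR_n(x)$.

*The term $A_n$.* We have $r_k\le\sqrt{3W_k}+r_k\mathbf 1_{r_k>1}$. Lemma 6 says that $\mathbb E\exp(W_k/s_k^2)\le2$ with $s_k=Ck^{-\alpha/2}$. By the convexity of $t\mapsto e^{t^2}$,
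$$\mathbb E\exp\bigg[\Big(\frac{\sum_{k\le n}d_k\sqrt{W_k}}{\sum_{k\le n}d_ks_k}\Big)^2\bigg]\le2,\qquad\text{where }\sum_{k\le n}d_ks_k\le Cn^{\alpha/2}.$$
Combine this with Lemma 7, and with (15) for $T_{n+1}$. Outside a further event of probability $3e^{-x}$,
$$|A_n|\le C(\sqrt x\,n^{\alpha/2}+x^{2-\alpha})\le CnR_n(x).$$

This proves (3) with failure probability $10e^{-x}$. Replacing $x$ by $x+\log10$ changes $R_n(x)$ by at most a constant factor, so (3) holds as stated.

For (4), apply Bousquet's inequality to $S=\sum_{k\le n}J\Gamma^{-1}Y_{k+1}$, with $b=\|J\|/\mu$ and $\Omega=JVJ^*$. Since $\mathbb E|S|\le\sqrt{n\operatorname{tr}\Omega}\le b\sqrt n$, with probability at least $1-e^{-x}$,
$$\frac{|S|}n\le\sqrt{\frac{\operatorname{tr}\Omega}n}+\sqrt{\frac{2\|\Omega\|x}n}+\frac{2b\sqrt x}{n^{3/4}}+\frac{bx}{3n}.$$
The last two terms are at most $C\|J\|R_n(x)$, because $1-\alpha/2<3/4$. Together with (3), this gives (4). $\square$

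**Proof of Corollary 2.** By (S), $\sqrt n\,\omega(n^{-\alpha/2})\to0$. With $t=\sqrt{x/n}$ and $x\ge1$,
$$\frac{R_n(x)}t\le\sqrt n\,\omega(n^{-\alpha/2})+\frac{\omega(t)}t+n^{(\alpha-1)/2}+\sqrt{\frac{x^{3-2\alpha}}n}.$$
If $n\ge C_\varepsilon x^{3-2\alpha}$, then $n\ge C_\varepsilon$ and $t\le C_\varepsilon^{-1/2}$. So the right side is uniformly small when $C_\varepsilon$ is large. Taking $J=I$ and $x=\log(2/\delta)$ in (4) proves (a).

The same estimate shows that the left side of (3) is $o_{\mathbb P}(n^{-1/2})$. The central limit theorem in Hilbert spaces then gives (c).

For (b), let $x=\log(4/\delta)>1$. Suppose first that $x\le n$. Then
$$\frac{\sqrt n\,R_n(x)}x\le\sqrt n\,\omega(n^{-\alpha/2})+\sqrt n\,\omega(n^{-1/2})+n^{(\alpha-1)/2}+n^{1/2-\alpha}.$$
The right side does not depend on $x$ and tends to 0. Apply (4) with $J=\Gamma$, using $\|\Sigma\|\le\operatorname{tr}\Sigma=1$ and $1+\sqrt{2x}\le3x$. For $n\ge n_0$ this gives $|\Gamma(\bar Z_n-m)|\le4x/\sqrt n$ with probability at least $1-\delta$.

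If $x>n\ge n_0$, then (11) gives $|\Gamma(\bar Z_n-m)|\le Cn^{1-\alpha}\le4\sqrt n\le4x/\sqrt n$ almost surely. $\square$

## 6. Proof of Theorem 3

### Part (a)

Let $X$ have a rotation-invariant density on $\mathbb R^3$, so that $m=0$. We force an early L-shaped excursion, and then use symmetry to show that the later iterates fail to cancel it with probability at least $1/2$.

Fix $k\ge1$ and $n\ge2k+1$. Put $\tau=\tau_{2k+1}$ and $\varepsilon=(1-\alpha)^2/96$. Then
$$ck^{1-\alpha}\le\tau\le2k\gamma_{2k}/(1-\alpha).$$
Let $v_i=(1,0,0)$ for $i\le k$ and $v_i=(0,1,0)$ for $k<i\le2k$. Define the ideal path $z_j=\sum_{i<j}\gamma_iv_i$. Write $[a,b]=a_1b_2-a_2b_1$, so that $|[a,b]|\le|a||b|$.

For $j\le k+1$ we have $[z_j,z_{2k+1}]=\tau_j(\tau-\tau_{k+1})$. For $j>k+1$ we have $[z_j,z_{2k+1}]=\tau_{k+1}(\tau-\tau_j)\ge0$. Hence
$$\sum_{j\le2k+1}[z_j,z_{2k+1}]\ge\tfrac12k^3\gamma_{2k}^2\ge12\,\varepsilon k\tau^2 .$$

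Let $E$ be the event that $|u(X_{i+1})-v_i|\le\varepsilon/2$ and $|X_{i+1}|\ge4\tau/\varepsilon$ for all $i\le2k$. Then
$$\mathbb P(E)=\big(\pi_0\,\mathbb P(|X|\ge4\tau/\varepsilon)\big)^{2k},$$
where $\pi_0>0$ depends only on $\alpha$.

We have $|Z_j|,|z_j|\le\tau$ for $j\le2k+1$. On $E$, inequality (7) gives $|u(X_{i+1}-Z_i)-v_i|\le\varepsilon$, and so $|Z_j-z_j|\le\varepsilon\tau$. With $S=\sum_{j\le2k+1}Z_j$, it follows that
$$[S,Z_{2k+1}]\ge12\varepsilon k\tau^2-(2k+1)\,2\varepsilon\tau^2\ge6\varepsilon k\tau^2 .$$
Thus $Z_{2k+1}\neq0$, and the component $S^\perp$ of $S$ orthogonal to $Z_{2k+1}$ has norm at least $6\varepsilon k\tau\ge6\varepsilon ck^{2-\alpha}$.

Condition on $X_1,\dots,X_{2k+1}$. Consider the isometry that fixes $Z_{2k+1}$ and negates its orthogonal complement. Applying it to all later observations preserves their law, and transforms all later iterates by the same isometry. So the component $S'$ of $\sum_{2k+1<j\le n}Z_j$ orthogonal to $Z_{2k+1}$ is conditionally symmetric. Since $\max(|S^\perp+S'|,|S^\perp-S'|)\ge|S^\perp|$, we conclude that
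$$\mathbb P\big(|\bar Z_n|\ge6\varepsilon ck^{2-\alpha}/n\big)\ge\tfrac12\big(\pi_0\,\mathbb P(|X|\ge4\tau/\varepsilon)\big)^{2k}. \tag{19}$$

For the Gaussian mixtures, choose $s$ so large that $\mathbb P_s(|X|\ge4\tau/\varepsilon)\ge1/4$. The right side of (19) then exceeds $e^{-C_1k}$ for a constant $C_1\ge3$. Take $k=\lfloor x/C_1\rfloor$.

For the Cauchy law, $\mathbb P(|X|\ge t)\ge1/(C(1+t))$. The right side of (19) then exceeds $e^{-C_1k\log(2k)}$ for a constant $C_1\ge3$. Take $k=\lfloor x/(C_1\log x)\rfloor$.

In both cases $k\ge1$ and $2k+1\le x\le n$ once $x\ge x_0$. $\square$

### Part (b)

Let $e=(1,0)$ and $f=(0,1)$. With probability $1/3$ let $X=\xi e$, where $\mathbb P(\xi\le t)=t^q$ on $[0,1]$. Give mass $1/3$ to each of the points $(-1/2,\pm\sqrt3/2)$. Then $\mathbb E\,u(X)=0$, so $m=0$. Condition (A) holds, and both $\mathbb P(\rho\le r)$ and $\omega(r)$ are $O(r^q)$. Constants below may depend on $q$.

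A point $te$ contributes to $\langle\Delta(v),e\rangle$ the amount
$$1+\langle u(v-te),e\rangle\ge\frac{\langle u(v-te),f\rangle^2}2\ge\frac{\langle v,f\rangle^2}{2(|v|+t)^2}.$$
By (7), the two atoms together contribute at least $-2|v|^2$. Keeping only the points with $t\le s$, we get for every $s\in(0,1]$
$$\langle\Delta(v),e\rangle\ge\frac{s^q}6\,\frac{\langle v,f\rangle^2}{(|v|+s)^2}-2|v|^2. \tag{20}$$

Let $b_k=\mathbb E\langle T_k,f\rangle^2$. Since $T_k\to0$ in probability, $\mathbb E\langle U_{k+1},f\rangle^2\to1/2$. Expand the square in $b_{k+1}$ and use (10) with $\mathbb Er_k^2\le C\gamma_k$. For large $k$,
$$b_{k+1}\ge b_k-C\gamma_k\sqrt{b_k\gamma_k}+\gamma_k^2/3\ge(1-C'\gamma_k)b_k+\gamma_k^2/4 .$$
So $b_k>0$ for large $k$. Moreover, for $a\le1/(4C')$ and large $k$, the inequality $b_k\ge a\gamma_k$ implies $b_{k+1}\ge a\gamma_{k+1}$. Hence $b_k\ge a\gamma_k$ eventually, for some $a>0$.

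Take $s=k^{-\alpha/2}$. By the Cauchy–Schwarz inequality,
$$\mathbb E\frac{\langle T_k,f\rangle^2}{(r_k+s)^2}\ge\frac{b_k^2}{\mathbb E[r_k^2(r_k+s)^2]}.$$
By Lemma 6 the denominator on the right is at most $Cs^4$, so this ratio is bounded away from zero for large $k$. Then (20) gives $\mathbb E\langle\Delta(T_k),e\rangle\ge a'k^{-\alpha q/2}$ for large $k$, with $a'>0$, because $q<2$.

Now take expectations in (17). We have $\mathbb E|A_n|\le Cn^{\alpha/2}$ and $\alpha/2<1/2\le1-\alpha q/2$. This proves the lower bound on $|\mathbb E\bar Z_n-m|$.

Finally, $R_n(x)\le Cx^2n^{-\alpha q/2}$ for this law. By (4), the sequence $n^{\alpha q/2}(\bar Z_n-m)$ is bounded in $L^2$, hence uniformly integrable. Its mean stays away from zero, so it has no centred limit law. In particular it does not tend to zero in probability. For $q<1/\alpha$ this rules out tightness of $\sqrt n(\bar Z_n-m)$. $\square$

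## 7. Proof of Theorem 4

### Parts (a) and (b)

Condition on $X_1,\dots,X_N$, which fixes $y$. Let $p_l$ be the conditional mean of $\hat p_l$. With expectations taken over an independent copy $X$, put
$$e=u(y-X),\qquad a=\frac\sigma{\sigma+|y-X|},\qquad M=\mathbb E\frac{P_{y-X}}{\sigma+|y-X|}=\frac{p_1I-\mathbb E[a\,e\otimes e]}\sigma .$$
The two members of each pair in $\hat p_3$ are independent, so $p_3=\|\mathbb E[a\,e\otimes e]\|_{\mathrm{HS}}^2$. The Hilbert–Schmidt norm dominates the operator norm. Therefore $M\succeq\sigma^{-1}(p_1-\sqrt{p_3})I$.

By the inequalities of Hoeffding and Pinelis, with probability at least $1-5e^{-L}$,
$$p_1\ge\hat p_1-h,\qquad\sqrt{p_2}\le\sqrt{\hat p_2}+h,\qquad\sqrt{p_3}\le\sqrt{\hat p_3}+h,\qquad|\Phi(y)|\le\hat\phi. \tag{21}$$

Now remove the conditioning. The martingale differences $\Phi(Z_k)-u(Z_k-X_{k+1})$ have norm at most 2 and conditional second moment at most 1. Also $|\Phi(Z_n)|\le1\le2L/3$. By Pinelis's inequality, with probability at least $1-2e^{-L}$,
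$$\Big|\sum_{k\le n}\Phi(Z_k)\Big|\le|S_n|+\sqrt{2nL}+2L. \tag{22}$$

Both (21) and (22) hold with probability at least $1-7e^{-L}=1-\delta$. Assume that they hold. We may also assume $2\hat\phi<\sigma\hat\lambda$, since otherwise $\hat r_n=\infty$. Then $M\succeq\hat\lambda I$ and $\hat\lambda>0$.

Let $m$ be any median. By (9) there is a centred vector $\nu(X)$, of norm at most 1, that equals $u(m-X)$ whenever $X\ne m$.

*Localisation.* Put $v=m-y$ and $r=|v|$, and suppose that $r\ge\sigma/2$. Integrate (6) with $b=y-X$ and $\nu=\nu(X)$. Since $r/(|b|+2r)$ is nondecreasing in $r$,
$$|\Phi(y)|\ge\mathbb E\frac{r\,|P_{y-X}u(v)|^2}{|y-X|+2r}\ge\frac\sigma2\langle Mu(v),u(v)\rangle\ge\frac{\sigma\hat\lambda}2>\hat\phi .$$
This contradicts (21). Hence $|m-y|<\sigma/2$.

*Linearisation.* Integrating (8) gives, for every $z\in H$,
$$|\Phi(z)-\Phi(y)-M(z-y)|\le\tfrac52p_2\big(1+|z-y|/\sigma\big)^2\le5p_2\big(1+|z-y|^2/\sigma^2\big).$$
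At $z=m$ we use $\nu(X)$ in (8) instead, and obtain
$$|\Phi(y)+M(m-y)|\le\tfrac52\cdot\tfrac94\,p_2\le6p_2 .$$
Average the first bound over $z=Z_1,\dots,Z_n$ and combine it with the second:
$$\hat\lambda\,|\bar Z_n-m|\le|M(\bar Z_n-m)|\le\Big|\frac1n\sum_{k\le n}\Phi(Z_k)\Big|+p_2\Big(11+\frac{5Q_n}{\sigma^2}\Big).$$
By (21) and (22), the right side is at most $\hat\lambda\hat r_n$. This proves (a).

For (b), the event (21) is the same for all $n\in[2N,4N)$. Pinelis's maximal inequality with variance bound $4N$ gives (22) for all these $n$ at once, with $\sqrt{8NL}\le2\sqrt{nL}$ in place of $\sqrt{2nL}$. The failure probabilities $\delta/(j(j+1))$ sum to $\delta$ over $j\ge1$.

### Part (c)

We have $h\asymp\sqrt{L/n}\to0$, $h\ge n^{-1/2}$, $\sigma\to0$ and $h/\sigma\to0$. By Corollary 2(c),
$$|y-m|=O_{\mathbb P}(n^{-1/2})=o_{\mathbb P}(\sigma).$$
On the event $|y-m|\le\sigma$, whose probability tends to one, we have $a\le\min(1,\sigma/\rho)$.

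Let $B=\mathbb E[\rho^{-1}Y\otimes Y]$. Consider any deterministic sequence of pairs $(y,\sigma)$ with $|y-m|\le\sigma\to0$. Along it, dominated convergence gives $p_1/\sigma\to\operatorname{tr}B$ and $\sqrt{p_3}/\sigma\to\|B\|_{\mathrm{HS}}$. By Hoeffding's inequality, $\hat p_1-p_1$ and $\sqrt{\hat p_3}-\sqrt{p_3}$ are $O_{\mathbb P}(n^{-1/2})$. Therefore
$$\hat\lambda\to\lambda_*:=\operatorname{tr}B-\|B\|_{\mathrm{HS}}\qquad\text{in probability}.$$

Clearly $\lambda_*\le\operatorname{tr}B-\|B\|=\lambda$. For the lower bound, normalise $\operatorname{tr}B=1$ and put $b=\|B\|$.

- If $b\le1/2$, then $\|B\|_{\mathrm{HS}}\le\sqrt b$. So $\lambda_*/\lambda\ge1/(1+\sqrt b)\ge2-\sqrt2$.
- If $b\ge1/2$, then $\|B\|_{\mathrm{HS}}\le\sqrt{b^2+(1-b)^2}\le b+(\sqrt2-1)(1-b)$. So again $\lambda_*/\lambda\ge2-\sqrt2$.

By (10), $|\Phi(y)|=O_{\mathbb P}(n^{-1/2})$, and so $\hat\phi=O_{\mathbb P}(h)=o_{\mathbb P}(\sigma)$. Hence $2\hat\phi<\sigma\hat\lambda$ with probability tending to one.

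It remains to show that the last two terms in the bracket of (5) are $o_{\mathbb P}(h)$. First, $S_n=A_{n-1}=O_{\mathbb P}(n^{\alpha/2})$ and $L/n\le h^2$, which handles the middle term. Second,
$$Q_n\le\frac2n\sum_{k\le n}r_k^2+2|y-m|^2=O_{\mathbb P}(n^{-\alpha})=O_{\mathbb P}(\sigma^2).$$
Third, on the event $|y-m|\le\sigma$, condition (S) gives $p_2\le\omega(\sigma)=o(\sigma^{1/\alpha})=o(h)$. By Markov's inequality, $(\sqrt{\hat p_2}+h)^2=o_{\mathbb P}(h)$. This completes the proof. $\square$
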